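\documentclass[leqno, 12pt, a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Example B}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[Fundamental groups of varieties with $\chi=0$]{Fundamental groups of varieties with vanishing holomorphic Euler characteristic}
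\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primitive varieties are the basic examples of varieties of general type and maximal Albanese dimension with $\chi(K_X)=0$. We prove that their fundamental groups are finite extensions of the Albanese lattice, and we show that the extension can be non-trivial in every dimension $n\ge6$.
\end{abstract}
\maketitle

\section{Introduction}

In the classification of irregular varieties, the holomorphic Euler characteristic $\chi(X):=\chi(X,K_X)$ is one of the first invariants to consider. Let $X$ be a smooth complex projective variety of maximal Albanese dimension. Green and Lazarsfeld \cite{GL} showed that $\chi(X)\ge0$. Koll\'ar \cite{Ko} conjectured that $\chi(X)>0$ if $X$ is of general type, as part of his study of varieties with large fundamental group. This is true for curves and surfaces, but Ein and Lazarsfeld \cite{EL} found a counterexample in dimension three.

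One would therefore like to understand the varieties with $\chi=0$. By passing to fibres, the problem is reduced to the \emph{primitive} varieties of Chen and Jiang \cite{CJ}, which are not fibred by smaller varieties with $\chi=0$ (cf. Definition \ref{prim}). Conjectural descriptions were proposed in \cite{CDJ,CJ}. Primitive varieties are classified in dimension three \cite{CDJ} and when the Albanese variety $A_X$ has three simple factors \cite{CJ}. The minimal primitive ones are described in \cite{DJL} as quotients of products. The topological side of this structure problem is the following.

\begin{ques}\label{q1}
Let $X$ be primitive. Is $\pi_1(X)\to\pi_1(A_X)$ an isomorphism?
\end{ques}

Generic vanishing theory gives information on finite \'etale covers of $X$. It does not see a subgroup of $\pi_1(X)$ which dies in every finite quotient, so even the next question requires a different method.

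\begin{ques}\label{q2}
Let $X$ be primitive. Is $\pi_1(X)$ virtually abelian?
\end{ques}

\begin{ex}
Let $C_i\to E_i$, $i=1,2,3$, be ramified double covers of elliptic curves. The threefold of \cite{EL} is a resolution of the quotient of $C_1\times C_2\times C_3$ by the diagonal involution. It is primitive. The fixed points of the involution kill the non-abelian part of the groups $\pi_1(C_i)$, and its fundamental group is $\bZ^6$.
\end{ex}

We answer Question \ref{q2} positively in all dimensions.

\begin{mainA}
If $X$ is primitive, then the kernel of $\pi_1(X)\to\pi_1(A_X)$ is finite. In particular, $\pi_1(X)$ is virtually abelian.
\end{mainA}

The answer to Question \ref{q1} is negative, and the kernel can be exponentially large in the dimension (cf. Proposition \ref{free}).

\begin{mainB}
For every $n\ge6$ there is a primitive $n$-fold $X$ such that the kernel of $\pi_1(X)\to\pi_1(A_X)$ surjects onto $(\bZ/2)^{\lfloor n/2\rfloor-2}$.
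\end{mainB}

Theorem A gives a corrected form of Koll\'ar's conjecture, with no assumption of linearity or residual finiteness on the groups involved.

\begin{cor}\label{kol}
Let $X$ be of maximal Albanese dimension. Suppose that no subvariety of positive dimension through a very general point of $X$, including $X$ itself, has a smooth model with virtually abelian fundamental group. Then $\chi(X)>0$.
\end{cor}

We do not decide Question \ref{q1} in dimensions four and five.

The proof of Theorem A takes place on the universal cover. We produce harmonic forms by twisting with a line bundle of small curvature, as Gromov does in \cite{G}. We control their growth by combining Siu's $\partial\bar\partial$-formula with a Lelong type monotonicity, an idea of Berndtsson \cite{Be1}. We then decompose the limiting forms according to their directions at infinity, and each direction bounds a part of the monodromy of the Albanese map. Example B is obtained from a composite of double covers:
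$$\begin{array}{ccccc}
Y&\stackrel{\text{\'etale}}{\longrightarrow}&X=Y/H&\longrightarrow&A .
\end{array}$$
Here $Y\to A$ is generically Galois with group $(\bZ/2)^{2k+1}$, and the branch divisors are placed in special position so that a subgroup $H$ acts freely.

Section 2 recalls primitive varieties and restates Theorem A in terms of monodromy. Section 3 constructs the forms that we need, and Section 4 proves Theorem A. Example B is given in Section 5, and Section 6 lists some remaining questions.

\section{Primitive varieties and their branch divisors}

We work over $\bC$. The invariant $\chi$ of a singular variety is that of a smooth model. If $F'\to F$ is a generically finite dominant map of varieties of maximal Albanese dimension, then $\chi(F')\ge\chi(F)$ (cf. \cite[Section 2]{CDJ}).

\begin{defn}\label{prim}
A smooth projective variety $X$ of general type and maximal Albanese dimension is \emph{primitive} if $\chi(X)=0$ and the general fibre $F$ of every non-constant rational fibration of $X$ has $\chi(F)>0$.
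\end{defn}

One may instead require $\chi(F)>0$ for all proper subvarieties $F$ through a general point. The varieties of Example B have this property as well. The Albanese map of a primitive variety is surjective by \cite[Lemma 4.6]{CDJ}.

\begin{lem}\label{sub}
Let $F$ be of maximal Albanese dimension with $\chi(F)=0$, and let $Z$ be a countable union of proper closed subsets of $F$. Then there is a subvariety $F'\not\subset Z$ of positive dimension which is birational to an abelian variety or to a primitive variety.
\end{lem}
\begin{proof}
If $F$ is not of general type, the fibres of its Iitaka fibration are birational to abelian varieties by \cite{Ka}. If $F$ is of general type and not primitive, we replace it by a very general fibre with $\chi=0$ and use induction on the dimension.
\end{proof}

Corollary \ref{kol} follows at once from Lemma \ref{sub} and Theorem A.

Until the end of Section 4, $X$ is a primitive $n$-fold and $f\colon X\to A$ is its Albanese map. Let $\Gamma=\pi_1(X)$, let $\tX$ be the universal cover, and let
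$$z=(z_1,\dots,z_n)\colon\tX\to V=\Lie A=\bC^n$$
be a lift of $f$. Then $z(gp)=z(p)+\lambda_g$ for $g\in\Gamma$, where $\lambda_g=f_*(g)$.

Let $\Delta_1,\dots,\Delta_s\subset A$ be the branch divisors of $f$. The map $f$ is finite \'etale outside their union and a closed set of codimension at least two. Let $V^\circ\subset V$ be the preimage of this open set and $\tX^\circ=z^{-1}(V^\circ)$. Then $\tX^\circ\to V^\circ$ is a connected covering space, possibly of infinite degree.

For an abelian subvariety $B\subset A$, consider the divisors in $V$ lying over those $\Delta_i$ which are not invariant under translation by $B$. Let $N_B\subset\pi_1(V^\circ)$ be the normal subgroup generated by the meridians of these divisors. By normality, the $N_B$-orbits are well defined in every fibre of $\tX^\circ\to V^\circ$, and they all have the same cardinality. We say that $B$ is \emph{tame} if this cardinality is finite.

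\begin{lem}\label{tame}
There is a largest tame abelian subvariety $B_0\subset A$. If $B_0=A$, then the kernel of $\Gamma\to\pi_1(A)$ is finite.
\end{lem}
\begin{proof}
The subvariety $0$ is tame. Since $N_{B+B'}=N_BN_{B'}$, a sum of tame subvarieties is tame. As $V$ is simply connected, $N_A=\pi_1(V^\circ)$. Hence if $A$ is tame, the fibres of $\tX^\circ\to V^\circ$ are finite. The kernel acts freely on each of them.
\end{proof}

We argue by contradiction and \emph{assume from now on that $B_0\ne A$}. We choose the linear coordinates so that $\Lie B_0=\{z_1=\dots=z_m=0\}$, where $m\ge1$.

\section{Holomorphic forms of quadratic growth}

The goal of this section is Proposition \ref{space}. We first state the two analytic results on which it rests.

Put $\theta_j=i\,dz_j\wedge d\bar z_j$ and $\omega_0=\sum_j\theta_j$. These forms descend to $X$. Fix a K\"ahler form $\omega\ge\omega_0$ on $X$, with volume form $dV$, and a relatively compact fundamental domain $W\subset\tX$.

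For a Hermitian form $\varphi$ on $V$, let $L_\varphi$ be the trivial line bundle on $\tX$ with the metric $e^{-\varphi(z,z)}$. Its curvature $\Theta_\varphi=\ddb\,\varphi(z,z)$ descends to $X$. The group $\Gamma$ acts projectively on $L_\varphi$-valued forms by the isometries
\begin{equation}\label{act}
u\longmapsto e^{\varphi(z,\lambda_g)-\varphi(\lambda_g,\lambda_g)/2}\,(g^{-1})^*u .
\end{equation}
Let $\cH^q(\varphi)$ be the space of square integrable harmonic $(n,q)$-forms with values in $L_\varphi$. If $(u_k)$ is an orthonormal basis, then $\sum_k|u_k|^2$ descends to $X$, and its integral is denoted by $\dim_\Gamma\cH^q(\varphi)$. The $L^2$-index theorem for projective actions (\cite[Section 2.3]{G}, see also \cite{M}) says that
\begin{equation}\label{index}
\sum_q(-1)^q\dim_\Gamma\cH^q(\varphi)=\chi(\varphi):=\int_X\operatorname{ch}(K_X)\,e^{\Theta_\varphi/2\pi}\operatorname{td}(X).
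\end{equation}

Let $q\ge1$. An $(n,q)$-form can be written uniquely as $u=\gamma\wedge\omega^q/q!$ with $\gamma$ of type $(n-q,0)$. The $(n-1,n-1)$-form
$$T_\gamma=i^{(n-q)^2}\gamma\wedge\bar\gamma\wedge\frac{\omega^{q-1}}{(q-1)!}\,e^{-\varphi(z,z)}$$
is positive, and $T_\gamma\wedge\omega=q|u|^2dV$. If $u\in\cH^q(\varphi)$, then $D'\gamma=0$, where $D'$ is the $(1,0)$-part of the Chern connection. Moreover, Siu's formula (\cite{S}, see also \cite[Lecture 3]{Be2}) reads
\begin{equation}\label{siu}
\ddb\,T_\gamma=\Theta_\varphi\wedge T_\gamma+|\bar\partial\gamma|^2dV.
\end{equation}
The manifold $\tX$ has an exhaustion by cut-off functions whose first and second derivatives tend uniformly to zero. Integrating \eqref{siu} against them, we get
\begin{equation}\label{boch}
\int_{\tX}\Theta_\varphi\wedge T_\gamma+\|\bar\partial\gamma\|^2=0.
\end{equation}

\begin{lem}\label{num}
After renumbering $z_1,\dots,z_m$, there are a Hermitian form $\varphi_0\ge0$ and constants $\varepsilon,c>0$ such that
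$$\varphi_x:=\varphi_0-x|z_1|^2+\varepsilon x|z|^2$$
satisfies $\chi(\varphi_x)\le-cx$ for all small $x>0$.
\end{lem}
\begin{proof}
If $\varphi$ is positive definite, then \eqref{boch} forces $\gamma=0$ on $\tX^\circ$. Thus $\cH^q(\varphi)=0$ for $q\ge1$ and $\chi(\varphi)\ge0$. By continuity, $\chi(\varphi)\ge0$ for all $\varphi\ge0$.

Since $\theta_j^2=0$, the polynomial $\chi(\sum_{j\le m}t_j|z_j|^2)$ has degree at most one in each $t_j$. Its constant term is $\chi(X)=0$. The coefficient of $t_1\cdots t_m$ is a positive multiple of $\chi(F)$, where $F$ is a component of a general fibre of $X\to A/B_0$. It is positive because $X$ is primitive.

Choose a minimal set $J$ for which $\prod_{j\in J}t_j$ has a non-zero coefficient $b$. Then $J\neq\emptyset$, and we may assume that $1\in J$. With $\varphi_0=\sum_{j\in J\setminus\{1\}}|z_j|^2$ we have $\chi(\varphi_0+t|z_1|^2)=bt$, so $b>0$. Now $\chi(\varphi_x)$ is a polynomial in $x$ which vanishes at $0$ and has derivative $-b+O(\varepsilon)$ there.
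\end{proof}

For a positive $(n-1,n-1)$-form $T$ on $\tX$ and a point $a\in V$, put
$$m_T(a,r)=\frac1{r^2}\int_{|z-a|<r}T\wedge\omega_0 .$$

\begin{lem}\label{mono}
Let $T$ be smooth and positive. Suppose that $T\wedge\omega$ is integrable on $\{|z|<R\}$ for every $R$.
\begin{enumerate}[$(a)$]
\item If $\ddb\,T\ge-x\,T\wedge\omega_0$ with $x\ge0$, then
$$m_T(a,r)\le(1+6xr^2)\,m_T(a,2r).$$
\item If $\ddb\,T=0$ and $r<R$, then
$$m_T(a,R)-m_T(a,r)=\int_{r<|z-a|<R}T\wedge\ddb\log|z-a|^2 .$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi_r=\log|z-a|^2$ where $|z-a|\ge r$, and $\psi_r=\log r^2+|z-a|^2/r^2-1$ elsewhere. The function $\psi=\psi_R-\psi_r$ is of class $C^{1,1}$ with bounded derivatives. It vanishes where $|z-a|\ge R$, and $0\le\psi\le\log(R^2/r^2)$. Integration by parts, with the cut-off functions used above, gives
$$m_T(a,R)-m_T(a,r)-\int_{r<|z-a|<R}T\wedge\ddb\log|z-a|^2=\int_{\tX}\psi\,\ddb\,T .$$
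This proves $(b)$. For $(a)$, take $R=2r$ and use $\ddb\log|z-a|^2\ge0$ and $4\log4<6$.
\end{proof}

Let $d\mu=e^{-\varphi_0(z,z)}\omega_0^n/n!$. For a non-zero vector or a line $v$ in $V$, let $P_v$ denote the orthogonal projection onto $v^\perp$. We call a holomorphic map $\beta=(\beta^1,\dots,\beta^n)\colon\tX^\circ\to V$ \emph{divergence free} if
$$\sum_j\frac{\partial}{\partial z_j}\big(e^{-\varphi_0(z,z)}\beta^j\big)=0.$$

\begin{prop}\label{space}
There is a separable Hilbert space $\cB$ of divergence free holomorphic maps $\tX^\circ\to V$, with continuous point evaluations, and a constant $C$ such that the following hold.
\begin{enumerate}[$(a)$]
\item The operators \eqref{act} for $\varphi_0$ act unitarily on $\cB$. If $(\beta_k)$ is an orthonormal basis, then $\int_W\sum_k|\beta_k|^2d\mu<\infty$.
\item For $\beta\in\cB$ and $a\in V$, the function $r^{-2}\int_{|z-a|<r}|\beta|^2d\mu$ is non-decreasing in $r$ and at most $C\|\beta\|^2$.
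\item For $\beta\in\cB$ and $a\in V$, we have $r^{-2}\int_{|z-a|<r}|P_{z-a}\beta|^2d\mu\to0$ as $r\to\infty$.
\item Some $\beta\in\cB$ has $\beta^1\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{index} and Lemma \ref{num}, there are an odd $q$ and a sequence $x\to0$ along which
$$\delta_x:=\dim_\Gamma\cH^q(\varphi_x)\ge cx/n .$$
Let $(\gamma_{x,k})_k$ correspond to an orthonormal basis of $\cH^q(\varphi_x)$, and put
$$K_x(p,p')=\frac1{\delta_x}\sum_k\gamma_{x,k}(p)\otimes\overline{\gamma_{x,k}(p')},\qquad \mathbf T_x=\frac1{\delta_x}\sum_kT_{\gamma_{x,k}} .$$
The form $\mathbf T_x$ descends to $X$, and $\int_X\mathbf T_x\wedge\omega=q$. Apply interior elliptic estimates to the $\ell^2$-valued harmonic form given by $(\delta_x^{-1/2}\gamma_{x,k})_k$. They show that these series converge locally with all derivatives, and that $K_x$ is bounded in $C^\infty_{\rm loc}$ uniformly in $x$. Passing to a subsequence, we have $K_x\to K$ and $\mathbf T_x\to\mathbf T$. The kernel $K$ is positive semi-definite and invariant under \eqref{act} for $\varphi_0$. Let $\cA$ be the Hilbert space of $(n-q,0)$-forms with reproducing kernel $K$. Then $\mathbf T$ is the sum of the forms $T_\gamma$ over an orthonormal basis of $\cA$.

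\smallskip\noindent
{\bf Claim 1.} Every $\gamma\in\cA$ is holomorphic with $D'\gamma=0$, and $dz_1\wedge\gamma\ne0$ for some $\gamma\in\cA$.

The equation $D'\gamma=0$ passes to the limit. Summing \eqref{siu} over $k$ and integrating over $X$, we find
$$\frac1{\delta_x}\int_X\sum_k|\bar\partial\gamma_{x,k}|^2dV+\varepsilon x\int_X\mathbf T_x\wedge\omega_0\le x\int_X\mathbf T_x\wedge\theta_1\le qx .$$
Hence $K$ is holomorphic in the first variable. Dividing by $x$, we also get $\int_X\mathbf T\wedge\theta_1\ge\varepsilon\int_X\mathbf T\wedge\omega_0$. The last integral is positive, since $\mathbf T\neq0$ and $\omega_0$ is positive on a dense open set. Claim 1 follows.

\smallskip\noindent
{\bf Claim 2.} There is a constant $C$ such that $m_{T_\gamma}(a,r)\le C\|\gamma\|^2$ for all $\gamma\in\cA$, $a\in V$ and $r>0$.

By Fatou's lemma, we may assume that $\gamma=\sum_lK(\cdot,p_l)\xi_l$ is a finite combination of columns of $K$. It is then the locally uniform limit of $\gamma_x=\sum_lK_x(\cdot,p_l)\xi_l$. Let $u_x\in\cH^q(\varphi_x)$ correspond to $\gamma_x$. As $K_x$ reproduces the norm $\delta_x^{1/2}\|\cdot\|_{L^2}$, we have $\delta_x\|u_x\|_{L^2}^2\to\|\gamma\|^2$.

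By \eqref{siu}, Lemma \ref{mono}$(a)$ applies to $T_{\gamma_x}$. For small $x$, we double $r$ until it first exceeds $x^{-1/2}$. The product of the factors that occur is at most $e^8$, so
$$m_{T_{\gamma_x}}(a,r)\le e^8x\int_{\tX}T_{\gamma_x}\wedge\omega_0\le e^8qx\|u_x\|^2_{L^2}\le\frac{e^8qn}{c}\,\delta_x\|u_x\|^2_{L^2}.$$
Another application of Fatou's lemma proves Claim 2.

\smallskip\noindent
{\bf Claim 3.} For $\gamma\in\cA$, the form $T_\gamma\wedge\omega$ is integrable on every set $\{|z|<R\}$.

Let $\sigma=dz_1\wedge\dots\wedge dz_n$, a non-zero holomorphic form on $X$. Since $\omega_0\le\omega$, we have $\omega_0\ge|\sigma|^2\omega$. Let $W'$ be a relatively compact neighbourhood of $\overline W$. Every point is the centre of a small disc whose boundary avoids the zeros of $\sigma$. The maximum principle and the mean value inequality therefore give a constant $C'$ with
$$\int_WT_\gamma\wedge\omega\le C'\int_{W'}|\sigma|^2\,T_\gamma\wedge\omega\le C'\int_{W'}T_\gamma\wedge\omega_0$$
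for all holomorphic $\gamma$. By \eqref{act}, the same holds on every $\Gamma$-translate of $W$. The translates of $W'$ have bounded overlap, so Claim 3 follows from Claim 2.

\smallskip
By Claim 1, there is a multi-index $I$ of length $q-1$ such that $dz_1\wedge dz_I\wedge\gamma\ne0$ for some $\gamma\in\cA$. For $\gamma\in\cA$, let $\alpha=dz_I\wedge\gamma$. On $\tX^\circ$, this $(n-1)$-form is the contraction of $\sigma$ with a holomorphic map $\beta\colon\tX^\circ\to V$, and $\beta$ is divergence free because $D'\alpha=0$. Let $\cB$ be the space of these maps $\beta$, with the quotient norm from $\cA$. Then $(d)$ holds.

The form $T=i^{(n-1)^2}\alpha\wedge\bar\alpha\,e^{-\varphi_0(z,z)}$ is closed and satisfies $0\le T\le T_\gamma$. Moreover,
$$T\wedge\omega_0=|\beta|^2d\mu,\qquad T\wedge\ddb\log|z-a|^2=\frac{|P_{z-a}\beta|^2}{|z-a|^2}\,d\mu .$$
Now $(a)$ follows from the invariance of $K$ and from $\int_X\mathbf T\wedge\omega_0\le q$. By Claim 3, we may apply Lemma \ref{mono}$(b)$ to $T$. Together with Claim 2, it gives $(b)$ and shows that $|P_{z-a}\beta|^2/|z-a|^2$ is $\mu$-integrable. Dominated convergence then yields $(c)$.
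\end{proof}

\section{Proof of Theorem A}

Let $(\beta_k)$ be an orthonormal basis of $\cB$, and consider the $n\times n$ matrix
$$M(p,p')=\sum_k\beta_k(p)\beta_k(p')^* .$$
The columns of $M(\cdot,p')$ belong to $\cB$ and represent the components of evaluation at $p'$. The sum of their squared norms is $\tr M(p',p')$.

By Proposition \ref{space}$(b)$ and a diagonal argument, there is a sequence $r_l\to\infty$ such that the limit
$$\langle E_\psi\beta,\beta'\rangle=\lim_{l\to\infty}\frac1{r_l^2}\int_{|z|<r_l}\psi([z])\,\beta'^*\beta\,d\mu$$
exists for all $\beta,\beta'\in\cB$ and all continuous functions $\psi$ on the space $\bP(V)$ of lines in $V$. It defines bounded operators $E_\psi$ on $\cB$, which are positive if $\psi\ge0$. The operator $E_1$ is injective by the monotonicity in Proposition \ref{space}$(b)$. By the Riesz representation theorem, $\psi\mapsto E_\psi$ extends to bounded Borel functions. We set
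$$M_\psi(p,p')=\sum_k(E_\psi\beta_k)(p)\,\beta_k(p')^* .$$
The columns of $M_\psi(\cdot,p')$ are the images under $E_\psi$ of those of $M(\cdot,p')$, so they lie in $\cB$.

\begin{lem}\label{dis}
There are a finite measure $\nu$ on $\bP(V)$ and, for $\nu$-almost every $v$, divergence free holomorphic maps $\beta_{v,j}\colon\tX^\circ\to V$, not all zero, such that
$$M_\psi(p,p')=\int\psi(v)M^v(p,p')\,d\nu(v),\qquad M^v(p,p')=\sum_j\beta_{v,j}(p)\beta_{v,j}(p')^* .$$
\end{lem}
\begin{proof}
Choose positive numbers $(\rho_g)_{g\in\Gamma}$ with finite sum, and let $\rho=\rho_g$ on $gW$. Let $\cB'$ be the Hilbert space of all divergence free holomorphic maps in $L^2(\rho\,d\mu)$. The inclusion $\iota\colon\cB\to\cB'$ is Hilbert--Schmidt by Proposition \ref{space}$(a)$. Thus $\iota E_\psi\iota^*$ is of trace class, and its kernel is $M_\psi$.

Define $\nu$ by $\int\psi\,d\nu=\tr(\iota E_\psi\iota^*)$. In an orthonormal basis of $\cB'$, the matrix entries of $\psi\mapsto\iota E_\psi\iota^*$ are measures which are absolutely continuous with respect to $\nu$. For almost every $v$, their densities form a positive operator of trace one. We take $M^v$ to be its kernel, and we obtain the $\beta_{v,j}$ by diagonalizing it.
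\end{proof}

The measure $\nu$ records directions at infinity. The next lemma shows that these are also the directions of the vector fields at every point.

\begin{lem}\label{dir}
For $\nu$-almost every $v$, all the maps $\beta_{v,j}$ take their values in the line $v$.
\end{lem}
\begin{proof}
We use the Hilbert--Schmidt norm on matrices. The entries of $P_v$ are continuous functions of $v$, so
\begin{align*}
e(p)&:=\int\tr\big(P_vM^v(p,p)\big)\,d\nu(v)\\
&=\lim_{l\to\infty}\frac1{r_l^2}\int_{|z(p')|<r_l}\|P_{z(p')}M(p,p')\|^2d\mu(p').
\end{align*}
By Fubini's theorem and continuity, it is enough to prove that $e=0$ almost everywhere. Put
$$\Phi_r(p,p')=\frac1{r^2}\|P_{z(p)-z(p')}M(p,p')\|^2\quad\text{if }0<|z(p)-z(p')|<r,$$
and $\Phi_r=0$ otherwise. For fixed $p$, the difference $P_{z(p')}-P_{z(p)-z(p')}$ tends to zero as $z(p')\to\infty$. In view of Proposition \ref{space}$(b)$, this implies
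$$e(p)\le8\liminf_{l\to\infty}\int_{\tX}\Phi_{2r_l}(p,p')\,d\mu(p').$$

By Proposition \ref{space}$(a)$, the measure $\Phi_r\,d\mu\otimes d\mu$ is invariant under the diagonal action of $\Gamma$. Both $W\times\tX$ and $\tX\times W$ are fundamental domains for this action. Hence
$$\int_W\int_{\tX}\Phi_r(p,p')\,d\mu(p')\,d\mu(p)=\int_W\int_{\tX}\Phi_r(p,p')\,d\mu(p)\,d\mu(p').$$
Apply Proposition \ref{space}$(b)$ and $(c)$ to the columns of $M(\cdot,p')$, with $a=z(p')$. The inner integral on the right tends to zero as $r\to\infty$, and it is at most $C\tr M(p',p')$, which is $\mu$-integrable on $W$. So both sides tend to zero, and $\int_We\,d\mu=0$ by Fatou's lemma. The same argument works for every translate of $W$.
\end{proof}

For $v\in\bP(V)$, let $B(v)$ be the smallest abelian subvariety of $A$ whose Lie algebra contains $v$.

\begin{lem}\label{inv}
Let $\beta\colon\tX^\circ\to V$ be holomorphic and divergence free, with values in a line $v$. Then $\beta$ is constant on the orbits of $N_{B(v)}$.
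\end{lem}
\begin{proof}
Let $v$ also denote a generator of the line, and write $\beta=hv$. We may assume that $h\neq0$. The divergence equation reads $\partial_vh=\varphi_0(v,z)h$. The conjugate linear function $\varphi_0(v,z)$ is therefore meromorphic, hence zero. Thus $\partial_vh=0$.

Suppose that $\Delta_i$ is not invariant under $B(v)$. Then it is not preserved by the flow of $v$, so $v$ is transversal to $\Delta_i$ at a general point. On a polydisc around any point of $V$ above such a point, choose coordinates $(y,t)$ in which the divisor is $\{t=0\}$ and $\partial_v=\partial/\partial t$. Each component of the preimage of this polydisc in $\tX$ has coordinates $(y,w)$ with $t=w^e$ for some $e\ge1$. On this component, $h$ depends only on $y$. Hence every local branch of $h$ is unchanged by the meridian, and the lemma follows by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem A]
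By Proposition \ref{space}$(d)$, the first column $\kappa$ of $M(\cdot,p)$ is non-zero for some $p$. The upper left entry of $M_1(p,p)$ equals $\langle E_1\kappa,\kappa\rangle>0$. By Lemmas \ref{dis} and \ref{dir}, the set of lines on which $z_1$ does not vanish has positive $\nu$-measure.

There are only countably many abelian subvarieties, and $z_1$ vanishes on $\Lie B_0$. Hence there is $B\not\subset B_0$ such that $U=\{v:B(v)=B\}$ has $\nu(U)>0$. Let $\psi$ be the characteristic function of $U$. Then $M_\psi\neq0$, so some column $\beta\in\cB$ of some $M_\psi(\cdot,p')$ is non-zero. By Lemmas \ref{dis}, \ref{dir} and \ref{inv}, the map $\beta$ is constant on the orbits of $N_B$.

On the other hand, Proposition \ref{space}$(b)$ shows that $\sum_{z(p)=a}|\beta(p)|^2<\infty$ for almost every $a\in V^\circ$. Since $\beta$ is non-zero almost everywhere, the orbits of $N_B$ are finite. So $B$ is tame, contrary to the maximality of $B_0$. Therefore $B_0=A$, and the kernel is finite by Lemma \ref{tame}. Finally, an extension of a finitely generated abelian group by a finite normal subgroup is virtually abelian.
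\end{proof}

\section{Construction of Example B}

Let $n\ge6$ and $k=\lfloor n/2\rfloor-1\ge2$. We take
$$A=A_0\times E\times\prod_{i=1}^k(E_i\times E_i'),$$
where $A_0$ is a simple abelian variety of dimension $n-2k-1$, the other factors are elliptic curves, and no two factors are isogenous. Every abelian subvariety of $A$ is then a product of some of these simple factors.

Choose general rational functions $u_i$ on $E_i$ and $v_i$ on $E_i'$ of degree two. On $E_i\times E_i'$, consider the curves
$$P_i=\{u_i=0\},\qquad Q_i=\{v_i=0\},\qquad R_i=\{u_i=v_i\}\cup\{u_i=-v_i\}.$$
The curve $R_i\sim2P_i+2Q_i$ is ample and has simple normal crossings. Any two of $P_i,Q_i,R_i$ meet exactly in the four points $u_i=v_i=0$, which are ordinary quadruple points of $P_i+Q_i+R_i$. Let $S_1,\dots,S_k\subset E$ be disjoint sets of two points each, and let $T\subset A_0$ be a smooth ample divisor whose class is divisible by two.

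All of these divisors have classes divisible by two. So there are rational functions $p_i,q_i,r_i,s_i,t$ on $E_i$, $E_i'$, $E_i\times E_i'$, $E$, $A_0$ respectively, whose divisors are congruent to $P_i,Q_i,R_i,S_i,T$ modulo two. We use the same letters for the pull-backs to $A$.

\begin{ex}[=Example B]\label{exB}
For $w=(\tau,x_1,\dots,x_k,y_1,\dots,y_k)\in\bF_2^{2k+1}$, put
$$h_w=t^\tau\prod_{i=1}^kp_i^{x_i}\,q_i^{x_i+\tau}\,r_i^{y_i}\,s_i^{y_i+\tau},$$
where the exponents are reduced to $0$ or $1$. The double cover $Y_w\to A$ defined by $\sqrt{h_w}$ has branch divisor
$$D_w=\tau T+\sum_i\big(x_iP_i+(x_i+\tau)Q_i+y_iR_i+(y_i+\tau)S_i\big),$$
which is non-zero for $w\ne0$. The square roots of all the $h_w$ generate a Galois extension of $\bC(A)$ with group $G=(\bF_2^{2k+1})^\vee$. We regard the coordinates $\tau,x_i,y_i$ as a basis of $G$.

Let $A^\sharp\to A$ be obtained by blowing up the four points $u_i=v_i=0$ in each surface $E_i\times E_i'$. Let $Y^\sharp$ be the normalization of $A^\sharp$ in the above field, and let $Y\to Y^\sharp$ be a $G$-equivariant resolution. We define
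$$H=\Big\{\sum_ia_i(x_i+y_i):\ \sum_ia_i=0\Big\}\cong(\bZ/2)^{k-1},\qquad X=Y/H .$$
\end{ex}

\begin{prop}\label{free}
The varieties of Example \ref{exB} have the following properties.
\begin{enumerate}[$(a)$]
\item The group $H$ acts freely on $Y$.
\item The variety $Y$ is of general type and $\chi(Y)=0$.
\item There is a dense open set $U\subset A$ such that $\chi(F)>0$ for every proper subvariety $F\subset Y$ whose image meets $U$.
\item The variety $X$ is primitive, $A_X=A$, and the kernel of $\pi_1(X)\to\pi_1(A)$ surjects onto $H$.
\end{enumerate}
\end{prop}
\begin{proof}
The total transform of our divisors has simple normal crossings on $A^\sharp$. Hence the stabilizer of a point of $Y^\sharp$ is generated by the inertia elements of the components through its image. The inertia elements of $T,P_i,Q_i,R_i,S_i$ are
$$\tau,\quad x_i,\quad x_i+\tau,\quad y_i,\quad y_i+\tau,$$
and that of an exceptional divisor is $x_i+(x_i+\tau)+2y_i=\tau$. The strict transforms of $P_i,Q_i,R_i$ are pairwise disjoint, and so are $S_1,\dots,S_k$. Thus each stabilizer lies in a subgroup spanned by $\tau$, by one of $x_i,y_i$ for each $i$, and by a single further $y_j$. An element of such a subgroup involves both $x_i$ and $y_i$ for at most one index $i$. A non-zero element of $H$ does so for at least two indices. This proves $(a)$.

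The branch divisor of $Y\to A$ is ample, so $Y$ is of general type by \cite{Ka}. Decomposing $H^*(Y,\cO_Y)$ under $G$ gives $\chi(Y)=\sum_{w\neq0}\chi(Y_w)$. We check that each $h_w$ is independent of some simple factor of $A$. If $\tau=0$, this factor is $A_0$. If $\tau=1$ and all $y_i=1$, it is $E$. If $\tau=1$ and $y_j=0$, it is $E_j$ when $x_j=0$ and $E_j'$ when $x_j=1$. So $Y_w$ is birational to a product with an abelian factor, and $\chi(Y_w)=0$. This proves $(b)$.

For $(c)$, we attach one of the divisors $D_w$ to each simple factor $B$ of $A$:
$$\begin{array}{c|l}
B&D_w\\ \hline
A_0&\sum_i(R_i+S_i)\\
E&T+\sum_i(Q_i+R_i)\\
E_j&T+S_j+Q_j+\sum_{i\ne j}(Q_i+R_i)\\
E_j'&T+S_j+P_j+\sum_{i\ne j}(Q_i+R_i)
\end{array}$$
In each row, $D_w$ is the pull-back of an ample divisor on $A/B$. Its part on each surface $E_i\times E_i'$ has at worst ordinary triple points, so the pair $(A,\frac12D_w)$ is klt. Since $A$ has finitely many abelian subvarieties, there is a dense open set $U$ with the following properties. The map $Y\to A$ is finite \'etale over $U$. For every $a\in U$, every abelian subvariety $A'$ and every row of the table, the restriction of $\frac12D_w$ to $a+A'$ is klt.

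Suppose that $F$ is as in $(c)$ and $\chi(F)=0$. By Lemma \ref{sub}, we may assume that $F$ is birational to an abelian or a primitive variety. Its Albanese map is then surjective, so its image is a translate $a+A'$ with $a\in U$ and $0\ne A'\ne A$. Choose a simple factor $B\not\subset A'$, and take $w$ from the row of $B$. Then $F$ dominates the restriction $F_w$ of $Y_w$ to $a+A'$. This is a double cover branched along a member of $|2L|$, with $L$ ample. By the klt condition, the canonical sheaf of a resolution of $F_w$ has direct image $\cO\oplus L$. Therefore $\chi(F)\ge\chi(F_w)=h^0(L)>0$, a contradiction. This proves $(c)$.

By $(a)$, the map $Y\to X$ is \'etale, so $(b)$ and $(c)$ also hold for $X$. Hence $X$ is primitive, and $A_X\to A$ is an isogeny. All the covers $Y_w$ with $w\ne0$ are ramified, so $Y\to A$ factors through no non-trivial \'etale cover of $A$. It follows that $A_X=A$ and that $\pi_1(Y)$ surjects onto $\pi_1(A)$. The kernel of $\pi_1(X)\to\pi_1(A)$ therefore surjects onto $\pi_1(X)/\pi_1(Y)=H$.
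\end{proof}

Since $k-1=\lfloor n/2\rfloor-2$, this establishes Example B.

\section{Related Problems}

By Theorem A, a primitive variety has a finite group attached to it, namely the kernel of $\pi_1(X)\to\pi_1(A_X)$. This group is trivial for threefolds by the classification in \cite{CDJ}. Our construction needs two of the surfaces $E_i\times E_i'$, and so it starts in dimension six.

\begin{ques}
Is the kernel trivial for primitive varieties of dimension four and five?
\end{ques}

\begin{ques}
Which finite groups occur as kernels? How fast does their largest order grow with the dimension?
\end{ques}

Our proof uses the Albanese map both to construct the line bundles $L_\varphi$ and to define directions at infinity. The hypothesis of Corollary \ref{kol}, however, has a natural analogue for arbitrary varieties.

\begin{ques}
Let $X$ be a smooth projective variety. Suppose that for every subvariety of positive dimension through a very general point, the fundamental group of a smooth model has an image in $\pi_1(X)$ which is not virtually abelian. Is $\chi(X)>0$?
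\end{ques}

\end{document}
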